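\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Prandtl equation at the first time of back flow]{Smoothness for the 2-D Prandtl equation\\ at the first time of back flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study monotonic solutions of the unsteady 2-D Prandtl equation under an adverse pressure gradient. We prove that a solution whose curvature $\pa_y^2u$ stays bounded near the boundary is $C^\infty$ up to and including the first time at which the wall shear vanishes. Hence Goldstein's singularity does not occur at the onset of unsteady back flow, in agreement with the prediction of Moore, Rott and Sears. For decelerating layers under a steady outer flow, we remove the assumption on the curvature and show that the wall shear reaches zero at a nonzero rate.
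\end{abstract}

\maketitle

\section{Introduction}

Let $T<\infty$ and let $I$ be an open interval. We consider the Prandtl equation in $[0,T)\times I\times\R_+$:
\begin{equation}\label{eq:P}
\left\{\begin{aligned}
&\pa_tu+u\pa_xu+v\pa_yu-\pa_y^2u+P=0,\qquad \pa_xu+\pa_yv=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to+\infty}u=U(t,x).
\end{aligned}\right.
\end{equation}
The outer flow $U\in C^\infty([0,T]\times I)$ is positive, and $P=\pa_xp=-\pa_tU-U\pa_xU$ is its pressure gradient. We always assume that the pressure gradient is \emph{adverse}: $P>0$ on $[0,T]\times I$. The wall shear is
\[
\la(t,x)=\pa_yu(t,x,0).
\]

For data with $\pa_yu>0$, local well-posedness goes back to Oleinik \cite{OS}, and energy proofs were given in \cite{AWXY,MW}. When $P\le0$, Xin and L. Zhang \cite{XZ} constructed global weak solutions, whose uniqueness and interior regularity were studied in \cite{XZZ}. For $U=1$, Y. Wang and Z. Zhang \cite{WZ} showed that no singularity forms as long as $\pa_y^2u$ is bounded near the boundary. Jia, Lei and Yuan \cite{JLY} have recently proved global smoothness for $U=1$ without this condition. All these results rely on a positive lower bound for the wall shear.

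Under an adverse pressure gradient this lower bound is lost. For the steady equation, Goldstein \cite{Go} predicted that the solution ends in a singularity, with $\la\sim(x^*-x)^{1/2}$ and bounded curvature. Dalibard and Masmoudi \cite{DM} justified this law. Shen, Wang and Zhang \cite{SWZ} proved separation for a large class of data. Duong, Ghoul, Iyer and Maekawa \cite{DGIM} proved that the square-root law is stable, and constructed further separation laws.

The unsteady equation is believed to behave differently. According to Moore \cite{Mo}, Rott \cite{Ro} and Sears \cite{Se}, the vanishing of the wall shear only marks the onset of back flow. The solution should be regular there, and the singularity should form later, inside the layer \cite{ST,VS}. Y.-G. Wang and Zhu \cite{WZhu} proved that the first critical point of a classical monotonic solution lies on the boundary, and that it does appear for a class of data. Their result does not say whether the derivatives of $u$ stay bounded as this time is approached. To our knowledge, no estimate of this kind was known. The difficulty is that the Crocco equation degenerates when $\la\to0$, and that derivatives can be lost once a critical point is present \cite{GD}.

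We call $u$ a \emph{monotonic solution} if $u\in C^\infty([0,T)\times I\times[0,\infty))$ solves \eqref{eq:P} and, locally uniformly for $(t,x)\in[0,T)\times I$,
\begin{equation}\label{eq:mono}
\lim_{y\to\infty}u=U,\qquad 0<\pa_yu\le C(U-u)\big(1+|\log(U-u)|\big).
\end{equation}
This allows algebraic, exponential and Gaussian decay. No uniformity is required as $t\to T$. In particular, the wall shear may tend to zero.

\begin{theorem}\label{thm:1}
Let $u$ be a monotonic solution. Assume that for every compact $J\subset I$ there are $C,\delta>0$ such that
\begin{equation}\label{eq:curv}
|\pa_y^2u|\le C\quad\text{in }[0,T)\times J\times[0,\delta].
\end{equation}
Then $u$ extends to a function in $C^\infty([0,T]\times I\times[0,\infty))$, and $\pa_yu(T,x,y)>0$ for $y>0$. In particular, if $\la(T,x_0)=0$, then near $(T,x_0)$
\[
0\le\la(t,x)\le C\big(T-t+|x-x_0|^2\big).
\]
\end{theorem}

The second theorem has assumptions only on the data. The sign of $\pa_y(\pa_tu/\pa_yu)$ is that of the time derivative of the shear at a fixed velocity level. It is negative when the layer is decelerating.

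\begin{theorem}\label{thm:2}
Let $U=U(x)$ be smooth on $[0,L)$, with $U>0>U'$. Let $u$ be a monotonic solution, with $[0,L)$ in place of $I$ in the definition. Assume that
\[
\pa_y\Big(\frac{\pa_tu}{\pa_yu}\Big)<0\ \text{ on }\{t=0,\ x>0\},\qquad
\pa_y\Big(\frac{\pa_tu}{\pa_yu}\Big)\le0\ \text{ on }\{x=0\}.
\]
Then $u\in C^\infty([0,T]\times(0,L)\times[0,\infty))$. Moreover, $\pa_t\la(T,x_0)<0$ at every $x_0\in(0,L)$ with $\la(T,x_0)=0$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:curv} is the criterion of \cite{WZ}, and it is also necessary for the conclusion. Theorem \ref{thm:1} is local in $x$, and requires no smallness, analyticity or rate of vanishing of $\la$. The proof uses that $\la>0$ on both sides of $x_0$ before time $T$. This is what fails for Goldstein's steady solution.

Outside the class of Theorem \ref{thm:2}, we do not exclude a singularity with unbounded curvature. We also make no claim for $t>T$.
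\end{remark}

The proof of Theorem \ref{thm:1} uses two blow-up arguments. The equation is invariant under the scaling $t\sim r^2$, $x\sim r^4$, $y\sim r$, $u\sim r^2$, for which \eqref{eq:curv} is critical. In Section 3 we show that every blow-up limit in this scaling is a shear flow $ay+Py^2/2$. This is not enough to gain regularity, because $a$ is a neutral mode. On a longer time scale, $\la$ is governed by
\begin{equation}\label{eq:marg}
\pa_t\la+c\,\pa_x^{3/4}(\la^2)=\text{forcing}.
\end{equation}
This is the unsteady marginal separation equation without its interaction term, derived formally by Ruban \cite{Ru} and Smith \cite{Sm}. Its critical space is $C^{3/4}_x$. The key point is that $\pa_x^{-3/4}\la$ solves a Bellman equation. For an ancient solution this potential is concave, and then $\la$ is either constant or negative somewhere downstream. We prove this Liouville theorem in Section 4. In Section 5 we derive \eqref{eq:marg} as a blow-up limit and obtain $\la\in L^\infty_tC_x^{5/6}$. In Section 6 this bound gives a barrier for the linearized equation, uniform as $\la\to0$, which controls all derivatives.

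Several tools are borrowed. The good unknown is that of \cite{AWXY,MW}. Lemma \ref{lem:reg} is a simple case, adapted to $P\ne0$, of the boundary regularity studied in \cite{WZ,JLY}. Section 3 combines intrinsic scaling \cite{DB} with an oscillation argument in the spirit of \cite{Si}. Section 4 uses the classical semiconcavity argument for Bellman equations and a nonlinear maximum principle as in \cite{CV}.

\section{Crocco transformation and the natural scale}

We write $\om=\pa_yu$ and $\delta_\xi f(x)=f(x+\xi)-f(x)$, and subscripts denote derivatives. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ are uniform as $t\to T$.

\subsection{The equation and its linearization}
Define $w$ by $w(t,x,u)=\om$, and let $Y=\int_0^\eta d\eta'/w$ be the inverse of $y\mapsto u$. Put $\Omega=ww_\eta=u_{yy}$ and $\cT=\pa_t+\eta\pa_x-P\pa_\eta$. Then
\begin{equation}\label{eq:C}
\cT w=w^2w_{\eta\eta}\quad(0<\eta<U),\qquad ww_\eta|_{\eta=0}=P.
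\end{equation}
Suppose that $q|_{y=0}=0$ and
\begin{equation}\label{eq:lin}
q_t+uq_x+vq_y+u_xq-\om\int_0^yq_x\,dy'-q_{yy}=f.
\end{equation}
Divide by $\om$ and differentiate in $y$. We find that $g=\om q_y-\om_yq=\om^2\pa_y(q/\om)$, as a function of $(t,x,\eta)$, satisfies
\begin{equation}\label{eq:M}
\cM g:=\cT g-w^2g_{\eta\eta}+2\Omega g_\eta-2\Omega_\eta g=\om f_y-\om_yf,\qquad g_\eta|_{\eta=0}=-f.
\end{equation}
From now on $g$ denotes the case $q=u_x$, $f=-P_x$, that is, $g=ww_x$. Differentiating \eqref{eq:C} in $\eta$ gives $\cM\Omega=-g$.

We use the maximum principle on trapezoids
\[
t_1\le t<T,\qquad x_0-\varrho-\bar U(T-t)\le x\le x_0+\varrho,\qquad \bar U\ge\sup U,
\]
with $T-t_1$ and $\varrho$ small. Backward characteristics of $\pa_t+\eta\pa_x$ do not leave through the sides. Hence, when a positive function $F$ first touches zero, we have $F_t+\eta F_x\le0$. If $F_\eta=0$ there, then $F_{\eta\eta}\ge0$. So only the initial face, the top face and the wall need to be checked.

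\subsection{Nondegenerate solutions}
For $z=(t,x,\eta)$, let
\[
Q_r(z)=\{t-r^2<t'\le t,\ |x'-x|<r^4,\ |\eta'-\eta|<r^2,\ \eta'\ge0\}.
\]
We use three known results.
\begin{itemize}
\item Bounded solutions of $f_t+\eta f_x=(af_\eta)_\eta+bf_\eta+S$, with $a>0$ and $a,1/a,b,S$ bounded, satisfy an interior H\"older estimate up to the final time \cite{GIMV}.
\item For $f_t+\eta f_x=af_{\eta\eta}+bf_\eta$, with H\"older coefficients and $a\ge c>0$, the interior Schauder estimate bounds $f_\eta$ and $f_{\eta\eta}$ \cite{IM}.
\item If $f,f_\eta\in L^2$ and $f_t+\eta f_x\in L^2_{t,x}H^{-1}_\eta$, then $|D_x|^{1/3}f\in L^2$ \cite{Bo}. This also holds for $t\le0$, by continuing $f$ with the damped Kolmogorov equation.
\end{itemize}

\begin{lemma}\label{lem:reg}
Let $w\sim1$ be a smooth solution of \eqref{eq:C} in $Q_1(z)$, where $\eta\lesssim1$ and $P$ has bounded derivatives. If $Q_1(z)$ meets the wall, assume also that $|w_\eta|\lesssim1$. Then all derivatives of $w$ are bounded in $Q_{1/2}(z)$. Moreover, for each $k$ there is $k'$ with
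\[
\|g\|_{C^k(Q_{1/2})}\lesssim\|g\|_{L^\infty(Q_1)}+\|P_x\|_{C^{k'}}.
\]
\end{lemma}

\begin{proof}
The function $\rho=1/w$ solves $\rho_t+\eta\rho_x=j_\eta$, where $j=w^2\rho_\eta+P\rho$ vanishes on the wall. Away from the wall, the H\"older and Schauder estimates bound $w_\eta$. So $w_\eta$ is locally bounded in all cases. To estimate $\delta_\xi w$, use the rescaled H\"older estimate at heights $\eta\ge\xi^{1/4}$, and the bound on $w_\eta$ below. This shows that $w$ is $C^{2\sigma}$ in $x$ for some $0<\sigma<1/18$.

Let $X^s=L^2_{t,\eta}H^s_x$. If $f$ has bounded support and $f_t+\eta f_x=F_\eta+S$ in $\eta>0$, then
\begin{equation}\label{eq:sub}
\|f\|_{X^{s+2\sigma}}\lesssim\|(f,f_\eta,F,S)\|_{X^s}.
\end{equation}
Indeed, cut $f$ at height $r$ and apply \cite{Bo} to the upper part. The piece of $f$ at frequency $2^m$ is then bounded by $r^{1/2}+r^{-1}2^{-m/3}$ times the right side. Take $r=2^{-2m/9}$.

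Suppose that $\rho,\rho_\eta\in X^s$ locally, which is true for $s=0$. Both are bounded, so $j\in X^s$, and \eqref{eq:sub} gives $\rho\in X^{s+2\sigma}$. For a cutoff $\zeta$, the function $f=\zeta\rho$ solves
\[
f_t+\eta f_x=(w^2f_\eta+F)_\eta+S,\qquad F\in X^{s+2\sigma},\quad S\in X^s,
\]
with zero flux on the wall. Extend $w^2$ by $1$ away from the support of $\zeta$, and test with $\langle D_x\rangle^{2s+2\sigma}f$. Bony's decomposition \cite{BCD} gives
\[
\|[\langle D_x\rangle^{s+\sigma},w^2]f_\eta\|_{L^2_x}\lesssim\|w^2\|_{C_x^{2\sigma}}\|f_\eta\|_{H_x^s}+\|w^2-1\|_{H_x^{s+\sigma}}\|f_\eta\|_{L^\infty_x}.
\]
Hence $\rho_\eta\in X^{s+\sigma}$. By induction, all $x$-derivatives of $\rho$ lie locally in $L^\infty_tL^2_{x,\eta}\cap L^2_{t,x}H^1_\eta$. Parabolic regularity in $(t,\eta)$, with $x$ as a parameter, gives the other derivatives.

Equation \eqref{eq:M} now has smooth coefficients. The same iteration, started from the Caccioppoli inequality, gives the linear estimate for $g$.
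\end{proof}

\subsection{Barriers}
The next lemma does not use \eqref{eq:curv}. Put
\[
h=\frac{w^2}{2P}-\eta.
\]

\begin{lemma}\label{lem:bar}
Near any point $(T,x_0)$, the following statements hold.
\begin{itemize}
\item[(i)] $w\lesssim(U-\eta)(1+|\log(U-\eta)|)$.
\item[(ii)] In $\{0<\eta<U\}$, $w$ is smooth and positive up to $t=T$.
\item[(iii)] For some $\eta_0>0$, we have $h\ge-C\eta^{3/2}$ and $w^2\ge P\eta$ when $\eta\le\eta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\cT(U-\eta)=-U_x(U-\eta)$. For $M,K,R$ large and any $\eps>0$, the function $\eps+Me^{Kt}(U-\eta)\log\frac R{U-\eta}$ is concave and decreasing in $\eta$, and is a strict supersolution. Contact on the wall is impossible because $w_\eta>0$ there.

(ii) Let $\phi\ge0$ solve $\cT\phi=0$, be positive at a given point $(T,x_0,\eta)$, and be supported in $\{0<\eta<U\}$ for $t\in[t_1,T]$. For small $\eps$, the function $\eps e^{-t}\phi$ is a strict subsolution wherever it is positive. So $w\ge c$ near the point, and Lemma \ref{lem:reg} applies.

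(iii) The function $\tilde w=w/\sqrt P$ satisfies
\[
P^{-1}(\tilde w_t+\eta\tilde w_x)-\tilde w_\eta-\tilde w^2\tilde w_{\eta\eta}+e\tilde w=0,\qquad e=\frac{P_t+\eta P_x}{2P^2}.
\]
Fix $K>\sup|e|$ and a small $\eta_0\le1/(4K)$. For large $k$, solve
\[
\underline u''=1+(Ky-k)\underline u',\qquad \underline u(0)=\underline u'(0)=0.
\]
On $0<y\le k/(2K)$ we have $(1-e^{-ky})/k\le\underline u'\le2/k$, so $\underline u$ reaches $\eta_0$. Its Crocco transform $\underline w$ vanishes on the wall and satisfies $-\underline w'-\underline w^2\underline w''=-K\underline w$. By (ii), $\underline w<\tilde w$ on the initial and top faces when $k$ is large. Hence $\underline w\le\tilde w$. Finally, $1\ge\underline w\,\underline w'\ge1-k\underline w$, so $\underline w^2/2\ge\eta-k\eta^{3/2}$. Decreasing $\eta_0$ gives $w^2\ge P\eta$.
\end{proof}

\subsection{Estimates at the natural scale}
From here to the end of Section 6 we assume \eqref{eq:curv}. By (iii), $Y\lesssim\sqrt\eta$, so $|\Omega|\le B$ for small $\eta$, with $B\ge1$. Put
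\[
d=|t-t'|^{1/2}+|x-x'|^{1/4},\qquad [\alpha]=2\alpha_t+4\alpha_x+2\alpha_\eta.
\]

\begin{proposition}\label{prop:scale}
Near any point $(T,x_0,0)$, we have $w\sim\la+\sqrt\eta$, and $w\sim w(z)$ in $Q_{cw(z)}(z)$. Moreover, for every $\alpha$,
\begin{equation}\label{eq:scale}
|\pa^\alpha w|\lesssim w^{1-[\alpha]},\qquad
|\pa^\alpha g(z)|\lesssim w(z)^{-[\alpha]}\Big(\sup_{Q_{cw(z)}(z)}|g|+w(z)^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from $|w^2-\la^2|\le2B\eta$ and (iii). The scaling $w\mapsto r^{-1}w(t+r^2\cdot,x+r^4\cdot,r^2\cdot)$ preserves \eqref{eq:C} and the bound $|\Omega|\le B$.

Let $\Phi$ be smooth, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. For the rescaled solution, $F=\Phi(w)$ solves
\[
\cT F=(aF_\eta)_\eta-(w^2\Phi')'w_\eta^2,\qquad a=\min\{\max\{w^2,1\},4\}.
\]
The last term is bounded, because $|w_\eta|\le B/w$. So $F$ has a uniform modulus of continuity at height $\eta_*=1/(4B)$. If $\la(t,x)\le\frac12$, then $F(t,x,\eta_*)=0$. For $d\le c$ it follows that $w(t',x',\eta_*)<2$, and so $\la(t',x')\le3$.

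Scaling back, we get $\la(t',x')\lesssim\la(t,x)+d$. This gives the second claim, and \eqref{eq:scale} follows from Lemma \ref{lem:reg} by scaling.
\end{proof}

In particular, $w^2$ is Lipschitz in $(t,\eta)$ and $w^4$ is Lipschitz in $x$. Thus $\la$ extends continuously to $t=T$, and $|\la(t,x)-\la(t',x')|\lesssim d$.

\section{Blow-up limits}

Take $t_n\uparrow T$ and $r_n\to0$, with $x_n$ converging to a point in a fixed small closed neighborhood of $x_0$. Put $P_n=P(t_n,x_n)$ and
\begin{equation}\label{eq:resc}
h_n=r_n^{-2}h\big(t_n+r_n^2t/P_n,\ x_n+r_n^4x/P_n,\ r_n^2\eta\big).
\end{equation}
By \eqref{eq:C} and Lemma \ref{lem:bar}, locally uniformly,
\begin{equation}\label{eq:hn}
\begin{aligned}
&\pi_n(\pa_t+\eta\pa_x)h_n-2(\eta+h_n)\pa_\eta^2h_n+\pa_\eta h_n(1+\pa_\eta h_n)=o(1)(\eta+h_n),\\
&\pi_n\to1,\qquad h_n\ge-o(1)\eta^{3/2},\qquad h_n>0\ \text{and}\ \pa_\eta h_n=0\ \text{on the wall}.
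\end{aligned}
\end{equation}
Let $\cA$ be the set of all locally uniform limits of such sequences on $\{t\le0,\ x\in\R,\ \eta\ge0\}$. In this section $h$ denotes an element of $\cA$. Then $h\ge0$, and we write $\Lambda=\sqrt{2h}$ and $w=\sqrt{2\eta+2h}$.

The class $\cA$ is closed under scaling, under translation in $x$ and backward in $t$, and under limits. By Proposition \ref{prop:scale}, the set $\{h\in\cA:h(0)\le1\}$ is compact, with smooth convergence wherever $w>0$.

\begin{proposition}\label{prop:L1}
Every $h\in\cA$ is constant.
\end{proposition}

We need two lemmas. For $\eta>0$, every affine function $f$ of $h$ solves
\begin{equation}\label{eq:f}
f_t+\eta f_x-w^2f_{\eta\eta}+(1+h_\eta)f_\eta=0.
\end{equation}

\begin{lemma}\label{lem:prop}
{\rm(a)} If $h(t',x',\eta')>0$ with $\eta'>0$, then $h>0$ in $\{t>t',\ x>x',\ \eta>0\}$.

{\rm(b)} Given $\delta,\xi,\eta',\eta_1\in(0,1)$, there is $c_1>0$ with the following property. Let $t'\le-6$, and suppose that $h\le1$ and $0\le f\le1$ in $[t'-1,t'+6]\times[-1,0]\times[0,1]$. If $f(t',x',\eta')\ge\delta$ for some $x'\in[-\frac34,-2\xi]$, then
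\[
f\ge c_1\quad\text{on }[t'+2,t'+6]\times[-\xi,0]\times\{\eta_1\}.
\]
\end{lemma}

\begin{proof}
Along the diffusion $dt=-ds$, $dx=-\eta\,ds$, $d\eta=-(1+h_\eta)ds+\sqrt2w\,dB_s$, the function $f$ is a local martingale. By the support theorem \cite{SV}, this diffusion follows any prescribed smooth positive path $\eta(s)$ arbitrarily closely with positive probability. This gives (a).

In (b), the H\"older estimate gives $f\ge\delta/2$ in a fixed neighborhood of $(x',\eta')$ at time $t'$. This neighborhood is reached by a path with $0<\eta<1$, along which $x$ decreases. The probability of staying near the path is lower semicontinuous with respect to the coefficients and the starting point. By compactness it is bounded below.
\end{proof}

The second lemma transfers information to the wall, over long times.

\begin{lemma}\label{lem:wall}
Given $\kappa,\xi\in(0,1)$, there are $\eta_1,\tau_0\in(0,\frac12)$, and for each $c_1\in(0,1)$ there is $\eps>0$, with the following property. Let
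\[
0<A\le\eps,\qquad a\in[0,1],\qquad\tau\in(0,1],\qquad a\tau\le\tau_0,\qquad t_1=-\tau/A.
\]
Let $\chi:[t_1,0]\to[0,1]$ be smooth, with $|\chi'|\le1$ and $\chi(t_1)=0$, and put
\[
\vartheta(t,x)=A\int_{t_1}^t\big((1+x/\xi)\chi-\kappa\big)dt'.
\]
Fix a sign, and assume $a\ge c_1$ if it is minus. Suppose that $\pm(h-a^2A^2/2)$ is nonnegative in $[t_1,0]\times[-\xi,0]\times[0,\eta_1]$, and is at least $c_1A^2\chi(t)$ on $\eta=\eta_1$. Then in this box
\[
\pm\Big(h-\tfrac12A^2(a\pm\eps\vartheta)_+^2\Big)\ge-\eps A^2\eta^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $\psi(b,\eta)=\int_0^\eta(\sqrt{b^2+2\eta'}-b)\,d\eta'$. Then $\psi_\eta-(b^2+2\eta)\psi_{\eta\eta}=-b$, and
\[
\frac{\eta^2}{2\sqrt{b^2+2\eta}}\le\psi\le\sqrt2\,\eta^{3/2},\qquad
\psi_\eta\le\sqrt{2\eta},\qquad\psi_{\eta\eta}\le\frac1{\sqrt{2\eta}},\qquad|\psi_b|\le\eta.
\]
Consider the plus sign. Take $a'\in(0,a)$, or $a'=0$ if $a=0$. Put
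\[
K=\eps A^2,\qquad b=A(a'+\eps\vartheta)_+,\qquad M=K\big((1+x/\xi)\chi-\kappa/2\big),
\]
\[
\underline h=b^2/2+M\psi(b,\eta)+K\eta^2.
\]
We have $bb_t=b(M-\kappa K/2)$ and $|bb_x|\le K(\tau_0+\eps)/\xi$. Using one-sided derivatives where $b=0$, we get
\begin{align*}
&\underline h_t+\eta\underline h_x-2(\eta+\underline h)\underline h_{\eta\eta}+\underline h_\eta(1+\underline h_\eta)\\
&\qquad\le-\frac\kappa2Kb-2K\eta+\frac{CK\eta}\xi\big(\tau_0+\eps+\sqrt{\eta_1}\big)\le-\frac\kappa2K(b+\eta).
\end{align*}
Here we choose $\eta_1$, then $\tau_0$, then $\eps$ small. We also arrange that $\sqrt{b^2+2\eta_1}\le\kappa/8$, $\tau_0+\eps<\eta_1^2$ and $\eps\le c_1/2$. Then $\eta^2\le\kappa\psi/4$, so
\[
\underline h\le b^2/2+K\big((1+x/\xi)\chi-\kappa/4\big)\psi.
\]

Let $h_n\to h$ be as in \eqref{eq:resc}. On $\eta=\eta_1$, we have $b^2/2\le a^2A^2/2+K(\tau_0+\eps)$, and hence $\underline h<h$. On $t=t_1$ and on $x=-\xi$, we have $\underline h<a^2A^2/2$ if $a>0$, and $\underline h\le-c\eta^{3/2}$ if $a=0$. By \eqref{eq:hn}, $\underline h<h_n$ on these three faces for large $n$.

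At a first contact point, $b+\eta>0$ because $h_n>0$ on the wall. Also $\pa_\eta(h_n-\underline h)=0$ there, even if the point is on the wall. The errors in \eqref{eq:hn} are $o(1)(b+\eta)$, so contact is impossible. Now let $n\to\infty$ and $a'\to a$.

For the minus sign, take $a'>a$ close to $a$, and put $b=A(a'-\eps\vartheta)>0$. The same argument applies to the upper barrier $b^2/2-M\psi-K\eta^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L1}]
Let $\cC(L,A)=[-L^3/A,0]\times[-L^4,0]\times[0,L^2]$. Scaling by $L$ maps it to $\cC(1,A/L)$.

\smallskip\noindent\emph{Step 1. For every $\delta>0$ there is $\theta>0$ such that, if $A$ is small and $\Lambda\le A$ in $\cC(1,A)$, then $\operatorname{osc}_{\cC(\theta,A)}\Lambda\le\delta A$.}

Suppose that $aA\le\Lambda\le a_1A$ in $\cC(1,A)$, with $0\le a$ and $a+\delta\le a_1\le1$. Let $f$ be the affine function of $h$ which maps this range onto $[0,1]$. Take $\kappa=\frac1{20}$, $\xi=\frac14$ and $\tau=\tau_0$. Split $[t_1,0]$, up to a remainder, into intervals $[t'+2,t'+6]$.

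For each interval, either $f$ or $1-f$ is at least $\frac12$ at $(t',-\frac12,\frac12)$. One alternative occurs for at least half of the intervals. Choose $\chi$ supported in these, with $A\int\chi\ge\tau_0/5$. Then $\vartheta\ge\tau_0/40$ in $\cC(\theta,A)$ for small $\theta$. By Lemmas \ref{lem:prop} and \ref{lem:wall}, either $\Lambda\ge(a+c)A$ or $\Lambda\le(a_1-c)A$ in $\cC(\theta,A)$, where $c,\theta>0$ depend only on $\delta$. Rescale and repeat a bounded number of times.

\smallskip\noindent\emph{Step 2. In the quadrant $\{t\le0,\ x\le0\}$, we have $\Lambda=o(|t|^{1/2}+|x|^{1/4}+\eta^{1/2})$ at infinity.}

Every blow-down limit of $h$ lies in $\cA$ and vanishes at the origin. So it suffices to show that $h(0)=0$ implies $h=0$ in the quadrant. Otherwise, after scaling, $h(t',x',\eta')>0$ for some $t'\le-5$, $x'\le-1$ and $\eta'>0$. Use Lemma \ref{lem:prop}(a), and then Lemma \ref{lem:wall} with $a=0$, $t_1=-4$, $\kappa=\xi=\frac14$ and $\int\chi\ge2$. This gives $h(0)>0$, a contradiction.

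\smallskip\noindent\emph{Step 3. Let $\theta=10^{-4}$. There is $\delta_0>0$ such that, if $\Lambda\le A\le\delta_0$ in $\cC(1,A)$ and $\Lambda(0)\le\delta_0A$, then $\Lambda\le\theta A$ in $\cC(\theta,\theta A)$.}

Consider a sequence in $\cA$ with $\Lambda\le A$ in $\cC(1,A)$, $A\to0$ and $\Lambda(0)/A\to0$. Let $\delta=\theta/4$. By Step 1, there is $\theta'\in(0,\frac12)$ such that $\operatorname{osc}\Lambda\le\delta A$ on each translate of $\cC(\theta',A)$ by $(\bar t,\bar x)\in[-\frac1{2A},0]\times[-\frac12,0]$.

If $\Lambda\ge\delta A$ on one of these translates, apply Lemma \ref{lem:prop}(b) with $\xi=\theta'^4/4$. Then apply Lemma \ref{lem:wall} with $a=0$, $\tau=1$, $\kappa=\theta'^3/4$ and $A\int\chi\ge\theta'^3/2$. This gives $\Lambda(0)\ge cA$, which is eventually false. Hence $\Lambda\le2\delta A$ on all the translates.

On $\cC(1,A)\cap\{\eta\ge\theta'^2\}$, the coefficients of \eqref{eq:f} converge uniformly to those of $\cL_0=\pa_t+\eta\pa_x-2\eta\pa_\eta^2+\pa_\eta$. For $\bar t\ge-\frac1{4A}$ and $\bar x\ge-\frac14$, put
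\[
\Psi=\eta^{5/4}+\tfrac1{10}\big((\eta+\bar t-t)^2+\bar x-x\big),\qquad\text{so that}\quad\cL_0\Psi=\tfrac58\eta^{1/4}-\tfrac12\eta>0.
\]
Comparison on $[\bar t-1,\bar t]\times[\bar x-\frac14,\bar x]\times[\theta'^2,1]$ gives $h/A^2\le2\delta^2+20\Psi$. Thus $h(\bar t,\bar x,\eta)/A^2\le2\delta^2+22\eta^{5/4}\le\theta^2/2$ for $\eta\le\theta^2$.

\smallskip\noindent\emph{Step 4.} Let $m=\Lambda(0)$. If $m=0$, then $h=0$ in the quadrant by Step 2. Let $m>0$ and $\eps\le\delta_0$. By Step 2, $\Lambda\le\eps L$ in $\cC(L,\eps L)$ for large $L$. By Step 3 we may replace $L$ by $\theta L$ as long as $m\le\delta_0\eps L$. We end with $\Lambda\le A$ in $\cC(A/\eps,A)$, for some $A\in[\theta m/\delta_0,m/\delta_0]$.

Letting $\eps\to0$ shows that $\Lambda$ is bounded in the quadrant. Step 1, applied at scales $L\to\infty$, shows that it is constant there. The same holds for every translate in $x$.
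\end{proof}

We now return to the original solution. If $w(z_n)\to0$, take $r_n=w(z_n)/\sqrt{P_n}$ in \eqref{eq:resc}. Along a subsequence, the rescalings of $w/\sqrt{P_n}$ converge to $\sqrt{a^2+2\eta}$, smoothly where this function is positive. Hence $\Omega-P\to0$ as $w\to0$. In particular, if $\la(T,x_0)=0$, then near $(T,x_0,0)$
\begin{equation}\label{eq:flat}
\Omega\ge P/2,\qquad\om\sim\la+y.
\end{equation}

\section{A Liouville theorem for the marginal separation equation}

Let $\pa^\alpha$ be the Fourier multiplier $(ik)^\alpha$, and let $\Delta_j$, $j\in\mathbf Z$, be the homogeneous Littlewood--Paley blocks. For bounded Lipschitz $f$,
\[
\pa^{3/4}f(x)=\frac1{|\Gamma(-3/4)|}\int_0^\infty\frac{f(x)-f(x-r)}{r^{7/4}}\,dr.
\]
The parameter $\theta$ below interpolates between \eqref{eq:marg} and its linearization at a positive constant.

\begin{proposition}\label{prop:L2}
Let $S=(-\infty,0]$ or $S=[s_0,0]$, and let $\theta:S\to[0,1]$ be measurable. Let $\mu\in C(S\times\R)$ satisfy
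\[
\mu(s,0)=0,\qquad|\mu(s,x)-\mu(s,x')|\le|x-x'|^{5/6},\qquad a:=\theta+(1-\theta)\mu\ge0,
\]
\[
\pa_s\Delta_j\mu+\pa^{3/4}\Delta_jF=0\quad(j\in\mathbf Z),\qquad F=2\theta\mu+(1-\theta)\mu^2.
\]
In the second case, assume also that $\mu(s_0)=0$. Then $\mu=0$.
\end{proposition}

\begin{proof}
Fix $\xi>0$, and let $\delta^2=\delta_\xi+\delta_{-\xi}$. Define
\[
H=\sum_j\delta^2\pa^{-3/4}\Delta_j\mu=\frac{(\delta^2x_+^{-1/4})*\mu}{\Gamma(3/4)}.
\]
The $j$-th term is $O(\min(1,4^j)2^{-19j/12})$. So, uniformly in $s$, $H$ is bounded and Lipschitz in $x$, and $|\int_x^{x'}H|\lesssim|x-x'|^{7/12}$. Also $\pa^{3/4}H=\delta^2\mu$. Since $|F|\lesssim1+|x|^{5/3}$, we can sum the equations in $j$ and get
\begin{equation}\label{eq:H}
\pa_sH=-\delta^2F=-2a\,\pa^{3/4}H-(1-\theta)\big((\delta_\xi\mu)^2+(\delta_{-\xi}\mu)^2\big).
\end{equation}

\smallskip\noindent\emph{Step 1. $H\le0$.}
Suppose that $m=\sup H>0$. For a large fixed $R$, the mean of $H$ on every interval of length $R$ is at most $m/2$. At a point where $H>m-\eps$, we have $H(x)-H(x-r)\ge-\min(\eps,Cr)$. The range $R\le r\le2R$ then gives $\pa^{3/4}H\ge c-C\eps^{1/4}$, with $c$ independent of $\eps$. Fix $\eps<m$ so small that this is at least $c/2$.

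Choose $s_1$ and an open interval $J\ni x_1$ on which $H(s_1,\cdot)>m-\eps$. By \eqref{eq:H}, this inequality persists for all $s\le s_1$. If $S$ is bounded, this contradicts $\mu(s_0)=0$. Otherwise, \eqref{eq:H} gives
\[
\int_{-\infty}^{s_1}\int_J\big(a+(1-\theta)(\delta_\xi\mu)^2\big)\,dx\,ds<\infty.
\]
Translate $s$ to $-\infty$. The blocks $\Delta_j\mu$ are equicontinuous, and $\mu=\sum_j(\Delta_j\mu-\Delta_j\mu|_{x=0})$ with uniform convergence on compact sets. So along a subsequence, $\mu$ converges locally uniformly and $\theta$ converges weakly$^*$. The limit satisfies the same hypotheses, and $H(s,x_1)\ge m-\eps$. It also satisfies $a=(1-\theta)\delta_\xi\mu=0$ on $J$.

For almost every $s$, it follows that $\theta<1$ and $\mu=\mu_*:=-\theta/(1-\theta)$ on $J\cup(J+\xi)$. Thus $F=(1-\theta)(\mu-\mu_*)^2$ up to a function of $s$. Since $\frac53<\frac74$, we have $\pa_s\pa_x\mu+\pa^{7/4}F=0$ in distributions. For $x\in J+\xi$ this reads
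\[
(1-\theta)\int_0^\infty\big(\mu(s,x-r)-\mu_*\big)^2r^{-11/4}\,dr=0.
\]
Hence $\mu=\mu_*$ on $(-\infty,x_1+\xi]$. The kernel defining $H$ has mean zero and is supported in $[-\xi,\infty)$. So $H(s,x_1)=0$, a contradiction.

\smallskip\noindent\emph{Step 2.}
Divide $H$ by $\xi^2$ and let $\xi\to0$. For each $s$, we find that $\nu=-\pa^{5/4}\mu$ is a nonnegative measure. The H\"older bound gives $\nu([-R,R])\lesssim R^{7/12}$. Therefore
\[
\pa_x\mu=-\frac{x_+^{-3/4}*\nu}{\Gamma(1/4)},
\]
because both sides have the same blocks and their low frequency parts tend to zero. If $\nu\ne0$, then $\mu\to-\infty$ as $x\to+\infty$. When $\theta(s)<1$, this is excluded by $a\ge0$, and so $\mu(s)=0$.

It follows that $F=2\mu$ for almost every $s$. Then both $\mu$ and $-\mu$ satisfy the hypotheses with $\theta=1$. Hence $\nu=0$ and $\mu=0$.
\end{proof}

\section{H\"older estimate for the wall shear}

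Assume that $\la(T,x_0)=0$. Choose a box $t_1\le t<T$, $|x-x_0|\le\varrho\le1$, $\eta\le\eta_0$, such that Proposition \ref{prop:scale} and \eqref{eq:flat} hold in a slightly larger box. Let $D(x)=\varrho-|x-x_0|$. Define
\[
N(t)=\sup\min\{D(x),D(x')\}^3\frac{|\la(t',x)-\la(t',x')|}{|x-x'|^{5/6}},\qquad
N_0(t)=1+\sup\frac{D^3|g|}{w^{1/3}},
\]
where the suprema are taken over the box, at times $t'\le t$.

\begin{proposition}\label{prop:holder}
$N$ and $N_0$ are bounded on $[t_1,T)$.
\end{proposition}

Write $\bar N_0=N_0(t)D(x)^{-3}$. Then
\begin{equation}\label{eq:gder}
|\pa^\alpha g|\lesssim\bar N_0\,w^{1/3-[\alpha]}.
\end{equation}
Indeed, if $w\le D$ and $Q_{cw}$ lies in the box, this follows from the second estimate in \eqref{eq:scale}. Otherwise $w\gtrsim D$, and it follows from the first.

\subsection{Control at the natural scale}

\begin{lemma}\label{lem:N0}
For every $\delta>0$, we have $N_0\le\delta N+C_\delta$.
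\end{lemma}

\begin{proof}
Otherwise there are $t_n\to T$ with $N_0(t_n)\to\infty$ and $N(t_n)\lesssim N_0(t_n)$. We may assume that the supremum in $N_0(t_n)$ is attained at $z_n=(t_n,x_n,\eta_n)$. Since $|g|\lesssim w^{-2}$, the number $r_n=w(z_n)/\sqrt{P_n}$ satisfies $r_n^{7/3}\lesssim D(x_n)^3/N_0$. So $r_n=o(D(x_n))$.

Rescale as in \eqref{eq:resc}, and divide $g$ by $g(z_n)$. By \eqref{eq:M}, \eqref{eq:gder} and Proposition \ref{prop:L1}, we obtain a limit $G$ on $\{t\le0\}$ with
\[
\cL G:=G_t+\eta G_x-w^2G_{\eta\eta}+G_\eta=0,\qquad|G|\le w^{1/3},\qquad w=\sqrt{a^2+2\eta}.
\]
Moreover, $G=w=1$ at a point $(0,0,\eta_*)$. Since $\cL w^{1/3}=\frac89w^{-5/3}>0$, we must have $\eta_*=0$. Thus $a=1$, and $G_\eta=0$ on the wall.

The function $G_x$ solves the same problem, and $|G_x|\lesssim w^{-11/3}$. On $0\le\eta\le R$, the function $e^{-\kappa t}(2R^2+2R-\eta^2-\eta)$ is a positive strict supersolution for small $\kappa>0$. Starting the comparison at a time tending to $-\infty$, we get $|G_x|\lesssim R^{-11/6}$ there. So $G_x=0$, and $G(0,x,0)=1$ for all $x$.

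Now $g=\la\la_x$ on the wall. Hence, for any fixed $K$ and large $n$, the derivative $\la_x(t_n,\cdot)$ has one sign and size $\sim\bar N_0r_n^{-2/3}$ on $[x_n,x_n+Kr_n^4]$. This gives $N(t_n)\gtrsim K^{1/6}N_0(t_n)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exp}
Put $\la_4=P_t+\la\la_x$. For $y\le y_0$, with $y_0>0$ fixed and small, and for $t'\le t$,
\begin{equation}\label{eq:exp}
\Big|u-\la y-\frac P2y^2-\frac{\la_t}6y^3-\frac{\la_4}{24}y^4\Big|\lesssim\bar N_0y^{13/3},
\end{equation}
\begin{equation}\label{eq:time}
|\la_t|\lesssim\bar N_0,\qquad|\la_t(t,x)-\la_t(t',x)|\lesssim\bar N_0|t-t'|^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. Then $u_t-u_{yy}=-P+f$, where
\[
f=-uu_x-v\om=-\om\int_0^y\frac{ug}{\om^2}\,dy'.
\]
Let $\la_0$ and $g_0$ be the wall values of $\om$ and $g$ at time $t$. Put $d=y+|t-t'|^{1/2}$. We claim that
\[
|f(t',y)+g_0y^2/2|\lesssim\bar N_0d^{7/3}.
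\]
If $d\ge c\la_0$, this follows from $|f|\lesssim\bar N_0y^2\om^{1/3}$ and $\om\lesssim d$. If $d\le c\la_0$, it follows from $\om=\la_0+O(d)$ and $g=g_0+O(\bar N_0\la_0^{-2/3}d)$.

We now apply the pointwise Schauder estimate for the heat equation. (Subtract a polynomial, reflect oddly in $y$, and approximate by caloric polynomials on dyadic cylinders.) It gives a polynomial of parabolic degree four, with coefficients $O(\bar N_0)$, which approximates $u$ up to $O(\bar N_0d^{13/3})$. It must be the Taylor polynomial of $u$.

On the wall, the equation gives $u_{yy}=P$, $u_{yyy}=\la_t$ and $u_{yyyy}=\la_4$. This proves \eqref{eq:exp} and the bound on $\la_t$. Finally, compare the coefficients of $y^3$ in the expansions at $t$ and at $t'$, on the interval $0\le y\le|t-t'|^{1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:holder}}
By Lemma \ref{lem:N0} it suffices to bound $N$. Suppose that $N(t_n)\to\infty$. We may assume that the supremum is attained at time $t_n$, by a pair $x_n$, $x_n+\ell^4$. We omit the index $n$ on most quantities. Let $D_n$ be the smaller of the two weights, and put
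\[
\bar N=N(t_n)D_n^{-3},\qquad A=\bar N\ell^{10/3}=|\delta_{\ell^4}\la(t_n,x_n)|.
\]
Since $A\lesssim\ell$, we have $\ell=o(D_n)$, and $A\ge\ell^4$. So $D=(1+o(1))D_n$ for $|x-x_n|\le\ell$. We work in this range, at times $t\le t_n$ close to $T$. By Lemma \ref{lem:N0}, $\bar N_0\lesssim\nu\bar N$ with $\nu\to0$. We may assume that $\nu\ge\ell^{1/2}$.

\smallskip\noindent\emph{Step 1. The remainder.}
Let $R=u-\la y-Py^2/2$, $0<\xi\le\ell^4$ and $y\le\ell^{1/2}$. Use \eqref{eq:time} on a time interval of length $\tau=\nu^{-3/5}\xi^{1/2}$. This gives
\begin{equation}\label{eq:db}
|\delta_\xi\la_t|\lesssim\bar N\xi^{5/6}/\tau+\nu\bar N\tau^{2/3}\lesssim\nu^{3/5}\bar N\xi^{1/3}.
\end{equation}
By \eqref{eq:gder}, considering $\la\lesssim\xi^{1/4}$ and $\la\gtrsim\xi^{1/4}$ separately, we have $|\delta_\xi\la_4|\lesssim\nu\bar N\xi^{1/12}$. Hence \eqref{eq:exp} gives
\begin{equation}\label{eq:R1}
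|\delta_\xi R|\lesssim\nu^{3/5}\bar Ny(y+\xi^{1/4})^{10/3}.
\end{equation}
We also claim that
\begin{equation}\label{eq:R2}
|\delta_\xi u|+|\delta_\xi R|\lesssim\bar N\xi^{5/6}y.
\end{equation}
For $y\le y_1:=\xi^{1/4}$, this follows from \eqref{eq:R1}. For $y\ge y_1$, the values of $\om$ over $[x,x+\xi]$ are comparable, so $|\delta_\xi u|\sim\om|\delta_\xi Y|$. Since $Y_{x\eta}=-gw^{-3}$, we have
\[
|\delta_\xi Y|\lesssim\bar N\xi^{5/6}\frac{y_1}{\la+y_1}+\bar N\xi\int_{y_1}^y(\la+y')^{-5/3}dy'\lesssim\bar N\xi^{5/6}\frac y{\la+y}.
\]
This proves \eqref{eq:R2}. Interpolating between \eqref{eq:R1} and \eqref{eq:R2}, we get
\begin{equation}\label{eq:R3}
|\delta_\xi R|\lesssim\nu^{3/25}\bar N\xi^{2/3}y(y+\xi^{1/4})^{2/3}.
\end{equation}

Put $m(t)=\la(t,x_n)$, $\tau=\nu^{-1/2}\ell^2$ and $t_n^+=t_n-\tau$. By \eqref{eq:db},
\begin{equation}\label{eq:nontriv}
|\delta_{\ell^4}\la(t_n^+,x_n)|=(1+o(1))A.
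\end{equation}
For $t\le t_n^+$, the inequalities $m(t\pm\tau)\ge0$ and \eqref{eq:time} give $|m'|\ell^2\lesssim\nu^{1/2}m+\nu^{2/3}A$. Also, since $A\lesssim\ell$,
\[
|\la_4(t,x_n)|\ell^3\lesssim\ell^3+\nu A(m/\ell)^{1/3}\lesssim\ell^3+\nu(m+A).
\]

Introduce $X=(x-x_n)/\ell^4$, $Z=y/\ell$ and $P_1(t)=P(t,x_n)$. Write
\[
q=\ell^{-1}(u-P_1y^2/2)=\la Z+\tilde R.
\]
Let $[\,\cdot\,]$ and $\|\cdot\|$ be the $C^{2/3}_X$ seminorm and norm on unit intervals. We take them with the weight $(1+|X|+Z)^{-10}$, on the region $|X|\le\ell^{-1}$, $Z\le\ell^{-1/2}$. The estimates above show that, uniformly for $t\le t_n^+$,
\begin{equation}\label{eq:sizes}
[\la Z]\lesssim A,\quad\|\la Z\|\lesssim m+A,\quad[\tilde R]=o(A),\quad\|\tilde R\|\le o(m+A)+C\ell^3.
\end{equation}

\smallskip\noindent\emph{Step 2. The reduced equation.}
In these variables, \eqref{eq:P} becomes
\begin{equation}\label{eq:q}
q_t+\ell^{-2}\cL_1q+\ell^{-3}B(q,q)=(P_1-P)/\ell-P_1'\ell Z^2/2,
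\end{equation}
where
\[
\cL_1q=P_1\Big(\frac{Z^2}2q_X-Z\int_0^Zq_X\Big)-q_{ZZ},\qquad B(q,\tilde q)=q\tilde q_X-q_Z\int_0^Z\tilde q_X.
\]
Let $\varphi_1(z)=Cz^{3/2}K_{3/4}(z^2/\sqrt8)$, where $K_{3/4}$ is the modified Bessel function and $\varphi_1(0)=1$. This function is entire and solves $\varphi_1''-2\varphi_1'/z=z^2\varphi_1/2$. It is positive on $\R_+$, and decays exponentially along the rays $|\arg z|<\pi/4$.

For a frequency $k\ne0$, put $\sigma=ikP_1$, $\varphi=\varphi_1(\sigma^{1/4}Z)$ and $\phi=-\varphi'/Z$. Then $\phi(0)=0$ and $(\phi/Z)'=-\sigma\varphi/2$. It follows that
\[
\phi''=\sigma\Big(\frac{Z^2}2\phi-\int_Z^\infty Z'\phi\,dZ'\Big),\qquad
\int_0^\infty Z\phi=1,\qquad\int_0^\infty Z^2\phi=4c_0\sigma^{-1/4},
\]
with $c_0=\frac14\int_0^\infty\varphi_1>0$. The first identity says that $\phi$ is annihilated by the transpose of $\cL_1$.

Let $\hat\chi\in C_c^\infty(\R\setminus\{0\})$. Let $\Phi(t,X,Z)$ be obtained by applying the transpose of the multiplier $\phi(D_X,Z)$ to $\chi$. Then $\Phi$ and $\Phi_t$ are Schwartz in $(X,Z)$, uniformly in $t$, and all their moments in $X$ vanish.

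Test \eqref{eq:q} with $\Phi$, cut off to the region in \eqref{eq:sizes}. The cutoff errors, the term $\cL_1q$ and the right side contribute $O(\ell^\infty)$. By \eqref{eq:sizes},
\[
\iint\Phi q=\int\chi\la+o(A),\qquad\iint\Phi_tq=O(A).
\]
Since $B(\la Z,\la Z)=(\la^2)_XZ^2/4$, this part of the nonlinear term gives $c_0P_1^{-1/4}\int\chi\,\pa^{3/4}(\la^2)$. For the other parts, integrate by parts in $Z$. Young's inequality for the Stieltjes integral of two $C^{2/3}$ functions then gives
\[
\Big|\iint\Phi B(q,\tilde q)\Big|=\Big|\iint\Big(2\Phi q\tilde q_X+\Phi_Zq\int_0^Z\tilde q_X\Big)\Big|\lesssim\|q\|\,[\tilde q].
\]
So the terms containing $\tilde R$ contribute $o(A(m+A))+O(A\ell^3)$.

Now define
\[
\mu_n=\frac{\la-m}A,\qquad\theta_n=\frac m{m+A},\qquad\frac{ds}{dt}=c_0P_1^{-1/4}\frac{m+A}{\ell^3},\qquad s(t_n^+)=0.
\]
Then $\la^2=m^2+A(m+A)F_n$, where $F_n=2\theta_n\mu_n+(1-\theta_n)\mu_n^2$. Also
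\[
\theta_n+(1-\theta_n)\mu_n=\la/(m+A)\ge0.
\]
Cut $\mu_n$ off near $|X|=\ell^{-1}$, keeping its $C^{5/6}$ seminorm bounded. We have proved that
\begin{equation}\label{eq:red}
\frac d{dt}\Big(\int\chi\mu_n+o(1)\Big)=-\frac{ds}{dt}\Big(\int\chi\,\pa^{3/4}F_n+o(1)\Big)+O(1).
\end{equation}

\smallskip\noindent\emph{Step 3. The limit.}
Choose $t_n^-<t_n^+$ tending to $T$ so slowly that $N(t_n^-)=o(N(t_n))$. Then $\mu_n(t_n^-)\to0$ locally uniformly. The last term in \eqref{eq:red} has integral $o(1)$ over $[t_n^-,t_n^+]$.

On compact sets, the $C^{5/6}$ seminorm of $\mu_n$ is at most $1+o(1)$. By \eqref{eq:red}, each $\Delta_j\mu_n$ is equicontinuous in $s$, up to $o(1)$. Along a subsequence, $s(t_n^-)\to s_0\in[-\infty,0]$, $\mu_n$ converges locally uniformly, and $\theta_n$ converges weakly$^*$. The limit satisfies the hypotheses of Proposition \ref{prop:L2}, so it is zero. (If $s_0=0$, equicontinuity alone gives this.) But $|\mu(0,1)|=1$ by \eqref{eq:nontriv}. This contradiction completes the proof.\qed

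\section{Higher order estimates}

We still assume that $\la(T,x_0)=0$. We work in a neighborhood of $(T,x_0,0)$, in which $w$ is as small as we wish. By Section 5, $|g|\lesssim w^{1/3}$, \eqref{eq:exp} and \eqref{eq:time} hold with a bounded constant, and
\begin{equation}\label{eq:taylor}
\la(t',x')=\la(t,x)+\la_t(t,x)(t'-t)+O(d^{10/3}).
\end{equation}
By \eqref{eq:scale}, $|\pa_y^nu|\lesssim y^{2-n}$ for $n\ge2$, and $|\pa^\alpha\la|\lesssim\la^{1-[\alpha]}$. Interpolate these bounds, at high order, with \eqref{eq:exp} on $[y,2y]$ and with \eqref{eq:taylor} on $\{d\le c\la\}$. This gives
\begin{equation}\label{eq:interp}
|\pa_y^4u|\lesssim1,\qquad|\pa^\alpha\la|\lesssim\la^{13/4-[\alpha]}\quad\text{for }[\alpha]\ge4.
\end{equation}

Since $\cM\Omega=-g$, we have $\cM(\Omega G)=\Omega\,\cG G-gG$, where
\[
\cG=\pa_t+\eta\pa_x-w^2\pa_\eta^2+\beta\pa_\eta,\qquad\beta=-P+2\om_y-2\frac{\om\om_{yy}}{\om_y}.
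\]
On the wall, $(\Omega G)_\eta=\cR G:=PG_\eta+\la_tG/\la$. By \eqref{eq:interp}, both $\om_y-P$ and $\om\om_{yy}/\om_y$ are equal to $\la_ty+O(\la+y^2)$. These terms cancel, so
\begin{equation}\label{eq:beta}
\beta=P+O(\la+w^2).
\end{equation}

\begin{lemma}\label{lem:G}
Near $(T,x_0,0)$ there are bounded functions $\overline G$ and $\underline G$ such that
\begin{gather*}
w^3\lesssim\overline G\lesssim\la+w^2,\qquad\la\lesssim\overline G+w^2,\qquad\underline G|_{\eta=0}\ge\la/2,\\
\cG\overline G\ge w^{5/4}-C\overline G,\qquad\cR\overline G<0,\qquad\cG\underline G\le C\underline G,\qquad\cR\underline G>0.
\end{gather*}
\end{lemma}

\begin{proof}
Take $0\le\Phi\in C_c^\infty((0,2)\times(-1,1))$ with $\iint\Phi=\iint\sigma\Phi=1$. Put
\[
E_0(t,x,\zeta)=\iint\la(t-\zeta\sigma,x-\zeta^2\xi)\Phi(\sigma,\xi)\,d\sigma\,d\xi,\qquad E=E_0(t,x,\eta/P).
\]
At $\zeta=\eta/P$, we have
\[
|\pa_tE_0|+|\pa_\zeta E_0|\lesssim1,\qquad|(\pa_t+\pa_\zeta)E_0|\lesssim w^{5/4},\qquad|\pa_xE_0|+|\pa_\zeta^2E_0|\lesssim w^{-3/4}.
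\]
For $\zeta\le c\la^2$, put the derivatives on $\la$ and use \eqref{eq:interp}. For $\zeta\ge c\la^2$, subtract the affine function in \eqref{eq:taylor} and put the derivatives on the kernel. Together with \eqref{eq:beta}, these bounds give
\[
0\le E=\la+O(\eta),\qquad\cR E=0,\qquad|\cG E|\lesssim E+w^{5/4},\qquad|\cG(\eta E)|\lesssim E+w^2.
\]
Next, $\cG w^p=pw^{p-2}\big((3-p)\Omega^2-2\om\om_{yy}\big)$. Hence $\Pi=w^3-w^{13/4}$ satisfies $\cG\Pi\ge cw^{5/4}$ for small $w$. Also $\cR\Pi=O(\la)$ and $\cR(\eta E)=P\la$.

Put $\overline G=E+C_1\Pi-C_2\eta E$ and $\underline G=2E-\overline G$. Choose $C_1$ large, then $C_2$ large, and then shrink the neighborhood. We get $\cR\overline G<0<\cR\underline G$, $\cG\overline G\ge w^{5/4}-CE$ and $\cG\underline G\le CE-w^{5/4}$. The lemma follows, because $\overline G\sim E+w^3$ and $E\le\underline G+C_1w^3$.
\end{proof}

\begin{proposition}\label{prop:high}
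There is a neighborhood of $(T,x_0,0)$ in which $\pa_x^k\om$ is bounded for every $k$.
\end{proposition}

\begin{proof}
Fix a small trapezoid, with top face $\eta=\eta_0$. Let $k\ge1$, and assume that $\pa_x^j\om$ is bounded in it for $j<k$. The function $q=\pa_x^ku$ solves \eqref{eq:lin} with $f=-\pa_x^kP+f_k$, where
\[
f_k=-\sum_{j=1}^{k-1}\binom kj\big(\pa_x^ju\,\pa_x^{k-j+1}u+\pa_x^jv\,\pa_x^{k-j}\om\big).
\]
Put $g_k=\om q_y-\om_yq$ and $G_k=g_k/\Omega-\eta\,\pa_x^kP/P$. By \eqref{eq:M}, \eqref{eq:beta} and the boundedness of $g$,
\begin{equation}\label{eq:Gk}
\cR G_k=0,\qquad|\cG G_k|\lesssim|G_k|+\la+w^2+w|\pa_yf_k|+|f_k|.
\end{equation}

Differentiating $\om=w(t,x,u)$ shows that $g_k/\om$ is a polynomial in the derivatives of $w$ and in $\pa_x^ju$, $j<k$. So $G_k$ is bounded on the top face.

Similarly, $\pa_y^n\om=((w\pa_\eta)^nw)(t,x,u)$. By \eqref{eq:scale}, $|\pa_y^n\pa_x^j\om|\lesssim w^{1-n-4j}$ for $j<k$. Interpolate with the bound on $\pa_x^j\om$, on a $y$-interval of length $cw$ and with $n$ large. This gives
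\begin{equation}\label{eq:omy}
|\pa_x^j\om_y|\lesssim w^{-4/3}\qquad(j<k).
\end{equation}

We claim that $|G_k|<M\overline G$, where $M=M_0e^{Kt}$ and $M_0,K$ are large. This holds on the initial and top faces. At the first time of contact, we have $|g_k|\lesssim M(\la+y^2)$. Hence
\begin{equation}\label{eq:qk}
|q|\le\om\int_0^y\frac{|g_k|}{\om^2}\,dy'\lesssim My,\qquad|q_y|\le\frac{|g_k|+|\om_yq|}\om\lesssim M.
\end{equation}
Each product in $f_k$ and $\pa_yf_k$ contains at most one factor with $k$ derivatives in $x$, when $v$ is counted as one derivative of $u$. By \eqref{eq:omy} and \eqref{eq:qk},
\[
w|\pa_yf_k|+|f_k|\lesssim Mw^{5/3}.
\]

Let $F=M\overline G\pm G_k$ be the function which vanishes at the contact point. This point is not on the wall, because there $F_\eta\ge0$ while $\cR F<0$. So $\cG F\le0$ at this point. On the other hand, \eqref{eq:Gk} and Lemma \ref{lem:G} give
\[
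\cG F\ge M\big((K-C_k)\overline G+w^{5/4}-C_kw^{5/3}\big),
\]
with $C_k$ independent of $K$ and $M_0\ge1$. The right side is positive for large $K$, since $\overline G\gtrsim w^3$. This proves the claim. Then \eqref{eq:qk} holds in the whole trapezoid, which completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:1} and Theorem \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $x_0\in I$. If $\la(T,x_0)>0$, then $w$ is smooth and positive near $(T,x_0,0)$ by Proposition \ref{prop:scale}. Hence $Y$ and $u$ are smooth there.

If $\la(T,x_0)=0$, we use
\[
(\pa_t-\pa_y^2)\pa_x^ku=-\pa_x^k(P+uu_x+v\om),\qquad\pa_x^ku|_{y=0}=0.
\]
By Proposition \ref{prop:high}, the right side is bounded for every $k$. Apply the $L^p$ and Schauder estimates for the heat equation in $(t,y)$ repeatedly, to all $k$ at once. This bounds all derivatives of $u$ near $(T,x_0,0)$. By \eqref{eq:flat}, $\om\gtrsim y$ there.

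In both cases, $Y(t,x,\eta_1)$ is smooth up to $t=T$ for small $\eta_1>0$. By Lemma \ref{lem:bar}, the function $Y=Y(\cdot,\eta_1)+\int_{\eta_1}^\eta d\eta'/w$ is smooth for $0<\eta<U$. It satisfies $Y_\eta>0$, and tends to infinity uniformly as $\eta\to U$. The inverse function theorem shows that $u$ is smooth, with $\om>0$, for all $y>0$ and $t\le T$.

Finally, $\la(T,\cdot)\ge0$. So $\la_x(T,x_0)=0$ at each zero, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Note that $\pa_y(u_t/u_y)=w_t/w$.

\smallskip\noindent\emph{Step 1. $V:=-w_t$ is positive for $x>0$.}
We use the $L^1$ comparison principle. Let $w_1$ be a solution of \eqref{eq:C}, and let $w_2$ be a supersolution with the same wall condition. Assume that both vanish at $\eta=U$, and that $w_1\le w_2$ on $\{t=0\}\cup\{x=0\}$.

By Kato's inequality, $\rho=(1/w_2-1/w_1)_+$ satisfies $\cT\rho\le\pa_\eta^2(w_1-w_2)_+$, with zero flux on the wall. Test on $0<x<L'<L$ with $\phi=(U-\eta-\eps e^{Kt})_+$. For large $K$ we have $\cT\phi\le K\phi$, so
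\[
\frac d{dt}\iint\rho\phi\le K\iint\rho\phi+\int(w_1-w_2)_+\big|_{\eta=U-\eps e^{Kt}}\,dx.
\]
Letting $\eps\to0$ gives $w_1\le w_2$. By hypothesis, $w|_{t=0}$ is a stationary supersolution, and the inflow data are nonincreasing in $t$. So $w\le w|_{t=0}$. A second comparison gives $w(t+\tau)\le w(t)$, that is, $V\ge0$.

Let $\cL=\cT-w^2\pa_\eta^2-2ww_{\eta\eta}$. Then $\cL V=0$, and $(wV)_\eta=0$ on the wall. Any point with $x,\eta>0$ can be joined to $\{t=0,\ x>0\}$ by a backward path with $\dot x=-\eta$. As in Lemma \ref{lem:prop}, it follows that $V>0$ there, including at $t=T$. Hopf's lemma gives $V>0$ on the wall for $t<T$.

\smallskip\noindent\emph{Step 2. The curvature is bounded.}
We work in a trapezoid with a low top face, so that $\sigma=P\eta/w^2\le1$ by Lemma \ref{lem:bar}. Put
\[
W=w_x-\frac{P'}{2P}w,\qquad\phi=\frac{\eta^3}w,\qquad p=\frac{\eta w_\eta}w.
\]
On the wall, $(wW)_\eta=(w\phi)_\eta=0$. A direct computation gives
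\begin{align*}
\cL W&=\frac{P'}P(\eta w_x-V)-\Big(\frac{P'}{2P}\Big)'\eta w,\\
\cL\phi&=\eta w\big(-6-3\sigma+2(3+\sigma)p-2p^2\big)+\frac{2\eta^3}{w^2}(V-\eta w_x).
\end{align*}
The bracket in the second line is at most $(\sigma^2-3)/2\le-1$. Hence $F_\pm=Me^{Kt}V-C_1\phi\pm W$ satisfies
\[
\cL F_\pm\ge KMe^{Kt}V+C_1\eta w-C(1+C_1\eta^2)(V+\eta|W|+\eta w).
\]
Take $C_1=4C$, lower the top face so that $C_1\eta^2\le1$, and take $K$ large. By Step 1, $F_\pm>0$ on the initial and top faces for large $M$.

At a first contact point, $|W|\le Me^{Kt}V$, so $\cL F_\pm>0$. But $\pa_\eta F_\pm=0$ there, even on the wall, so $\cL F_\pm\le0$. Thus there is no contact, and $|w_x|\lesssim V+w$.

For $\eta\le\eta_1$, with $\eta_1$ small, we conclude that $w_t+\eta w_x\le C\eta w$. The function $J=w_\eta-P/w$ vanishes on the wall, and
\[
J_\eta=\frac{w_t+\eta w_x}{w^2}\le C.
\]
By Lemma \ref{lem:bar}, $J$ is bounded at $\eta=\eta_1$. Integrating from both ends of $[0,\eta_1]$ gives $|J|\lesssim1$. So $u_{yy}=P+wJ$ is bounded for $u\le\eta_1$. Since $\om\lesssim1$, this is \eqref{eq:curv}, and Theorem \ref{thm:1} applies.

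\smallskip\noindent\emph{Step 3. The rate of vanishing.}
Let $\la(T,x_0)=0$. The positive function $G=wV/\Omega$ satisfies $\cG G=(g/\Omega)G$ and $\cR G=0$. On the initial and top faces of a small trapezoid, it is bounded below. The contact argument of Proposition \ref{prop:high}, now with $\underline G$, gives $G\ge\eps e^{-Kt}\underline G$ for $K$ large and $\eps$ small. On the wall this reads $-\la\la_t/P\ge c\la$. Hence $\la_t\le-c'<0$ near $(T,x_0)$.
\end{proof}

\end{document}
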